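\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\ord}{ord}

\title[Large values of $\zeta$ on shifted progressions]{Large values of the Riemann zeta function on shifted arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove lower bounds for the maximum of $|\zeta(1/2+i(\alpha\ell+\beta))|$ over integers $1\le\ell\le N$. For almost every $\alpha$, and for all $\beta$ at once, we obtain
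\[
\exp\Big((\sqrt2-o(1))\sqrt{\log N\log\log\log N/\log\log N}\Big),
\]
which is the best bound known in the continuous case, constant included. A bound of the same shape holds outside a set of $\alpha$ of Hausdorff dimension zero. For every $\alpha$ and $\beta=0$ we raise the constant $1/\sqrt2$ of Minelli and Sourmelidis to $1$. For every $\alpha$ and $\beta$ we raise the constant $1/\sqrt6$ of Li and Radziwi\l\l\ to $2.14$, in every dyadic range.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Let $\alpha>0$ and $\beta\in[0,\alpha)$. This paper is about how large the Riemann zeta function must become at the points $1/2+i(\alpha\ell+\beta)$, $\ell\in\ZZ$. Write
\[
\cL(N):=\exp\left(\sqrt{\frac{\log N\log\log\log N}{\log\log N}}\right).
\]
Minelli and Sourmelidis \cite[Theorem 1.2]{MS} treated homogeneous progressions, that is $\beta=0$. They proved that, for large $N$,
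\begin{equation}\label{eq:MS}
\max_{\sqrt N\le\ell\le N\log N}|\zeta(\half+i\alpha\ell)|\ge\cL(N)^c\qquad(c<1/\sqrt2).
\end{equation}
Our first result allows every shift $\beta$ and every $c<\sqrt2$, at the price of a thin exceptional set of differences $\alpha$.

\begin{thm}\label{thm:1}
Let $0<c<\sqrt2$. There is a set $\mathcal E_c\subset(0,\infty)$ of Hausdorff dimension at most $c^2/2$ such that, for every positive $\alpha\notin\mathcal E_c$ and uniformly in $\beta\in[0,\alpha)$,
\begin{equation}\label{eq:count}
\#\big\{1\le\ell\le N:\ |\zeta(\half+i(\alpha\ell+\beta))|\ge\cL(N)^c\big\}\ge N^{1-c^2/2-o(1)}
\end{equation}
as $N\to\infty$. In particular, the following hold uniformly in $\beta\in[0,\alpha)$.
\begin{enumerate}
\item[(a)] For almost every $\alpha>0$ and every $\theta\in[0,1)$,
\[
\max_{N^\theta\le\ell\le N}|\zeta(\half+i(\alpha\ell+\beta))|\ge\cL(N)^{\sqrt{2(1-\theta)}-o(1)}.
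\]
\item[(b)] For every $\alpha>0$ outside a set of Hausdorff dimension zero there is $c(\alpha)>0$ such that, for all large $N$,
\[
\max_{\sqrt N\le\ell\le N}|\zeta(\half+i(\alpha\ell+\beta))|\ge\cL(N)^{c(\alpha)}.
\]
\end{enumerate}
\end{thm}

For homogeneous progressions and $\theta\ge1/2$, no $\alpha$ has to be excluded. The case $\theta=1/2$ of the next theorem replaces $1/\sqrt2$ by $1$ in \eqref{eq:MS}.

\begin{thm}\label{thm:2}
Let $\alpha>0$, $1/2\le\theta<1$ and $0<c<\sqrt{2(1-\theta)}$. For all large $N$,
\[
\max_{N^\theta\le\ell\le N}|\zeta(\half+i\alpha\ell)|\ge\cL(N)^c.
\]
\end{thm}

The third result covers every progression and every dyadic range.

\begin{thm}\label{thm:3}
Let $\alpha>0$. For all large $N$ and all $\beta\in[0,\alpha)$,
\[
\max_{N\le\ell\le2N}|\zeta(\half+i(\alpha\ell+\beta))|\ge\exp\left(2.14\sqrt{\frac{\log N}{\log\log N}}\right).
\]
\end{thm}

\subsection{Background on \texorpdfstring{$\Omega$}{Omega}-results}
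The resonance method detects large values of $\zeta$ by averaging it against $|R(t)|^2$ for a suitable Dirichlet polynomial $R$. It goes back to Voronin \cite{Vo}, Soundararajan \cite{So} and Hilberdink \cite{Hi}. With a resonator of length less than $T$ it gives the following.

\begin{thm*}[Soundararajan]
As $T\to\infty$,
\[
\max_{T\le t\le2T}|\zeta(\half+it)|\ge\exp\left((1+o(1))\sqrt{\frac{\log T}{\log\log T}}\right).
\]
\end{thm*}

Aistleitner \cite{Ai} introduced long, sparse resonators and handled their off-diagonal terms by positivity. Bondarenko and Seip \cite{BS1,BS2} brought this idea to the critical line and reached a power of $\cL(T)$. The largest known exponent is due to de la Bret\`eche and Tenenbaum \cite{BT}.

\begin{thm*}[de la Bret\`eche and Tenenbaum]
Let $0\le\theta<1$ and $c<\sqrt{2(1-\theta)}$. For all large $T$,
\[
\max_{T^\theta\le t\le T}|\zeta(\half+it)|\ge\cL(T)^c.
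\]
\end{thm*}

Thus a larger exponent in Theorem \ref{thm:1}(a) or in Theorem \ref{thm:2} would also improve the continuous record.

\subsection{Discrete \texorpdfstring{$\Omega$}{Omega}-results}
For inhomogeneous progressions, the best earlier bound on the critical line that we know of is \cite[Theorem 5]{LR}.

\begin{thm*}[Li and Radziwi\l\l]
Given $\alpha>0$ and $\beta\in\RR$, there are infinitely many $\ell>0$ with
\[
|\zeta(\half+i(\alpha\ell+\beta))|\gg\exp\left(\Big(\frac1{\sqrt6}+o(1)\Big)\sqrt{\frac{\log\ell}{\log\log\ell}}\right).
\]
\end{thm*}

A shift $\beta\neq0$ destroys the positivity behind \eqref{eq:MS}; see \cite[Remark 4.1]{MS}. The later work on derivatives \cite{YZ} and on the logarithmic derivative \cite{Zh} is also confined to $\beta=0$. An analogous difficulty occurs for odd Dirichlet characters, where Dong and Zhao \cite{DZ} obtain central values of Bondarenko--Seip size outside an exceptional set of prime moduli.

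For Theorem \ref{thm:1} we do not resonate on the given progression at all. We first find many well-separated intervals of length $\asymp1/\log T$ on which $\zeta$ is large throughout. We then show that few progressions can avoid them, by a metric argument in the tradition of Erd\H os and Taylor \cite{ET}.

Theorem \ref{thm:2} confirms the suggestion in \cite[\S1.3]{MS} that the ideas of \cite{BT} should improve \eqref{eq:MS}. The shape of our coefficients and the merging of nearby frequencies come from \cite{BS1}. The use of quotients $a/b$ in place of integers comes from \cite{BT}.

The constant in Theorem \ref{thm:3} is more than five times that of Li and Radziwi\l\l, and more than twice that in Soundararajan's continuous theorem. As in \cite{LR,MS}, we start from Poisson summation and the spacing of fractions. Our resonator is far too long for the off-diagonal terms to vanish, so we count them. The point is that the small prime factors of such a term nearly determine its large ones, much as in the packing bounds of coding theory.

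One would like to have Theorem \ref{thm:1} with $\mathcal E_c=\emptyset$. We have not proved this; Remarks \ref{rem:pole} and \ref{rem:limit} say where our arguments stop.

We consider only the critical line. We do not use the bound for $1/2<\sigma<1$ stated in Theorem 1.1 of the arXiv version of \cite{MS}: the choice of $x$ in Lemma 2.5 there gives $(\log\log N)^{2-\sigma}$, rather than $(\log\log N)^\sigma$, in the denominator.

\subsection{Notations and structure}
The letters $\ell$ and $N$ denote integers, and $p$ a prime. We put $L:=\log N$, $L_2:=\log L$ and $L_3:=\log L_2$. We write $e(x):=e^{2\pi ix}$ and $\widehat\Phi(\xi):=\int_\RR\Phi(x)e(-x\xi)\,dx$, and $\|x\|$ is the distance from $x$ to $\ZZ$. The \emph{height} of a positive rational $q=a/b$ in lowest terms is $H(q):=ab$. Finally,
\[
A_x(t):=\sum_{n\le x}n^{-1/2-it}.
\]
Implied constants may depend on all fixed parameters, but never on $\beta$.

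Section \ref{sec:aux} contains the tools and the two resonators. Sections \ref{sec:1}--\ref{sec:3} contain the proofs of the theorems. The off-diagonal estimate, Proposition \ref{prop:off}, is proved in Section \ref{sec:off}.

\section{Auxiliary lemmas and resonating polynomials}\label{sec:aux}

\begin{lem}[Approximation]\label{lem:afe}
For $x\ge1$ and $|t|\le2x$,
\[
\zeta(\half+it)=A_x(t)+O\Big(\frac{\sqrt x}{1+|t|}\Big).
\]
Moreover, for fixed $\alpha>0$ and $Y\ge2$ we have $\sum_{|\ell|\le Y}|\zeta(\half+i\alpha\ell)|\ll Y\log Y$.
\end{lem}
\begin{proof}
The first claim follows from \cite[Theorem 4.11]{Ti}. For the second, take $x=(1+\alpha)Y$. The mean value theorem for well-spaced points \cite[Theorem 5.3]{Iv} gives $\sum_{|\ell|\le Y}|A_x(\alpha\ell)|^2\ll Y(\log Y)^2$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}[Exponential sums]\label{lem:exp}
Let $y_1,\dots,y_K\in\RR$ and $S(\xi):=\sum_{i\le K}e(y_i\xi)$.
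\begin{enumerate}
\item[(a)] For every arc $I\subset\RR/\ZZ$ and every integer $J\ge1$,
\[
\#\{i:y_i\in I\bmod1\}-K|I|\ll\frac KJ+\sum_{j=1}^J\frac{|S(j)|}j.
\]
\item[(b)] If the $y_i$ are $1$-separated, then $\int_I|S(\xi)|^2d\xi\ll K|I|$ for every real interval $I$ of length at least $1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is the Erd\H os--Tur\'an inequality \cite[Chapter 1]{Mo}. Part (b) follows from \cite[Corollary 2]{MV}.
\end{proof}

\begin{lem}[Width of a peak]\label{lem:peak}
Let $T$ be large, $1\le x\le T$ and $|A_x(t_0)|\ge1$. There is $\tau\in[t_0-2,t_0+2]$ such that $|A_x(t)|\ge|A_x(t_0)|/2$ whenever $|t-\tau|\le1/(10\log T)$.
\end{lem}
\begin{proof}
Let $m=\lceil\log T\rceil$ and
\[
F(t):=A_x(t)\Big(\frac{\sin(t-t_0)}{t-t_0}\Big)^m.
\]
For real $t$ with $|t-t_0|\ge2$ we have $|F(t)|\le2^{1-m}\sqrt T<1$. So $|F|$ attains its maximum over $\RR$ at some $\tau\in[t_0-2,t_0+2]$. The function $F$ is entire of exponential type at most $3\log T$, and Bernstein's inequality \cite[Chapter 11]{Bo} gives $|F'|\le3|F(\tau)|\log T$ on $\RR$. In the stated range, therefore, $|A_x(t)|\ge|F(t)|\ge|F(\tau)|/2\ge|A_x(t_0)|/2$.
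\end{proof}

\begin{lem}[Spacing]\label{lem:space}
If $q\ne q'$ are positive rationals of height at most $Y$, then $|\log q-\log q'|\ge1/(2Y)$.
\end{lem}
\begin{proof}
Let $q=a/b$ and $q'=a'/b'$ in lowest terms. The integers $ab'\ne a'b$ have product at most $Y^2$, so the smaller is at most $Y$. Hence $|\log(q/q')|\ge\log(1+1/Y)$.
\end{proof}

Both resonators come from one construction. Let $\cP$ be a finite set of primes and $f:\cP\to(0,\infty)$. For $h=\prod_{p\in\cP}p^{a_p}$ with all $a_p\in\{-1,0,1\}$, put $r(h):=\prod_pf(p)^{|a_p|}$. Put $r(h):=0$ for all other rationals. We set
\begin{gather*}
Z_0:=\sum_hr(h)^2=\prod_{p\in\cP}\big(1+2f(p)^2\big),\qquad V:=\sum_{p\in\cP}\frac{2f(p)}{\sqrt p},\\
Z:=\prod_{p\in\cP}Z_p,\qquad Z_p:=1+2f(p)^2+\frac{2f(p)}{\sqrt p}+\frac{f(p)^2}p.
\end{gather*}
A function $g:\cP\to[0,\infty)$ is extended to rationals by $g(q):=\sum_{p\in\cP}|\ord_pq|\,g(p)$.

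\begin{lem}[Diagonal terms]\label{lem:diag}
Fix $C,\varepsilon>0$ and finitely many constants $b_i>0$. Let $\cP\subset(L,L^C]$, $f$ and $g_i:\cP\to[0,CL_2]$ depend on $N$. Assume that $f(p)\to0$ and $f(p)\sqrt p\to\infty$ uniformly on $\cP$, that $V\le L^{2/3}$, and that
\[
\limsup_{N\to\infty}\frac1L\sum_{p\in\cP}2f(p)^2g_i(p)<b_i\quad\text{for each }i.
\]
Let $\cM:=\{h:r(h)\ne0,\ g_i(h)\le b_iL\text{ for all }i\}$. Then
\[
\sum_{n\le N^\varepsilon}\ \sum_{\substack{h,k\in\cM\\nh=k}}\frac{r(h)r(k)}{\sqrt n}=(1-o(1))Z\qquad\text{and}\qquad\frac Z{Z_0}=\exp\big((1+o(1))V\big).
\]
\end{lem}
\begin{proof}
The second claim follows by taking logarithms. For the first, choose $h$ and $k$ at random as follows. Independently for each $p\in\cP$, let $(\ord_ph,\ord_pk)$ equal $(a,b)$, where $-1\le a\le b\le1$, with probability
\[
f(p)^{|a|+|b|}p^{-(b-a)/2}/Z_p.
\]
Then $n=k/h$ is an integer. The sum in question is $Z$ times the probability that $h,k\in\cM$ and $n\le N^\varepsilon$.

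The probability that $\ord_ph\ne0$ is at most
\[
2f(p)^2+f(p)/\sqrt p+f(p)^2/p=(2+o(1))f(p)^2.
\]
For large $N$, the mean of $g_i(h)$ is thus at most $b_i'L$ with a constant $b_i'<b_i$, and its variance is $O(LL_2)$. By Chebyshev's inequality, $h\in\cM$ with probability $1-o(1)$. The same holds for $k$. The mean of $\log n$ is $O(VL_2)=o(L)$, so $n\le N^\varepsilon$ with probability $1-o(1)$.
\end{proof}

The first resonator gives the weights used for Theorems \ref{thm:1} and \ref{thm:2}.

\begin{prop}\label{prop:weights}
Fix $\alpha,\varepsilon>0$, $0<\kappa<1$ and $0<c<\sqrt{2\kappa}$. For all large $N$ there are weights $W(\ell)$, $|\ell|<N$, with
\[
0\le W(\ell)\le N^{\kappa-1},\qquad\sum_\ell W(\ell)\le1,
\]
and the following property. If $a_n\ge0$ is finitely supported and $a_n=1$ for $n\le N^\varepsilon$, then
\[
\sum_\ell W(\ell)\sum_n\frac{a_n}{n^{1/2+i\alpha\ell}}\ge\cL(N)^c.
\]
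\end{prop}
\begin{proof}
Choose $0<\kappa_0<\kappa_1<\kappa$ and $\gamma>0$ with $c^2<2\kappa_0(1-2\gamma)$. Put $u_p:=\log(p/L)$ and $\cP:=\{p:L_2^\gamma<u_p\le L_2^{1-\gamma}\}$. By Mertens' theorem and partial summation,
\[
U:=\sum_{p\in\cP}\frac1{pu_p}=\int_{L_2^\gamma}^{L_2^{1-\gamma}}\frac{du}{u(L_2+u)}+O(L_2^{-1-\gamma})=(1-2\gamma+o(1))\frac{L_3}{L_2}.
\]
Let
\[
f(p):=\sqrt{\frac{\kappa_0L}{2U}}\cdot\frac1{u_p\sqrt p},\qquad g(p):=\log\frac1{f(p)^2}=u_p+O(L_3)=(1+o(1))u_p.
\]
Then $\sum_p2f(p)^2u_p=\kappa_0L$ and $V=\sqrt{2\kappa_0LU}$. As $u_p\to\infty$, the first identity gives $Z_0=N^{o(1)}$. Lemma \ref{lem:diag} applies with the single condition $g(h)\le\kappa_1L$. This condition says that $r(h)\ge N^{-\kappa_1/2}$, so
\begin{equation}\label{eq:l1}
\sum_{h\in\cM}r(h)\le N^{\kappa_1/2}Z_0.
\end{equation}

For $j\in\ZZ/2N\ZZ$, let $\cM_j$ be the set of $h\in\cM$ with $\lfloor2N\frac\alpha{2\pi}\log h\rfloor\equiv j$. Define
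\[
\rho_j:=\Big(\sum_{h\in\cM_j}r(h)^2\Big)^{1/2},\qquad
W(\ell):=\frac1{2NZ_0}\Big(1-\frac{|\ell|}N\Big)\Big|\sum_j\rho_j\,e\Big(\frac{j\ell}{2N}\Big)\Big|^2.
\]
Parseval's identity modulo $2N$ gives $\sum_\ell W(\ell)\le1$. By \eqref{eq:l1} we have $W(\ell)\le N^{\kappa_1-1}Z_0\le N^{\kappa-1}$.

Let $F_N(\xi):=\sum_{|\ell|<N}(1-|\ell|/N)e(\ell\xi)$ be the Fej\'er kernel. It is non-negative, and it is at least $4N/\pi^2$ when $\|\xi\|\le1/(2N)$. For every $n\ge1$,
\[
\sum_\ell W(\ell)n^{-i\alpha\ell}=\frac1{2NZ_0}\sum_{j,j'}\rho_j\rho_{j'}F_N\Big(\frac{j'-j}{2N}-\frac\alpha{2\pi}\log n\Big).
\]
If $nh=k$ for some $h\in\cM_j$ and $k\in\cM_{j'}$, then the argument of $F_N$ is within $1/(2N)$ of an integer. By the Cauchy--Schwarz inequality, the sum of $r(h)r(k)$ over all such pairs in $\cM_j\times\cM_{j'}$ is at most $\rho_j\rho_{j'}$. Hence
\[
\sum_\ell W(\ell)n^{-i\alpha\ell}\ge\frac2{\pi^2Z_0}\sum_{\substack{h,k\in\cM\\nh=k}}r(h)r(k)\ge0.
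\]
Multiply by $a_n/\sqrt n$ and sum over $n$. By Lemma \ref{lem:diag} the result is at least
\[
\exp\big((1+o(1))V\big)=\cL(N)^{\sqrt{2\kappa_0(1-2\gamma)}+o(1)}\ge\cL(N)^c.\qedhere
\]
\end{proof}

We now define the resonator for Theorem \ref{thm:3}. Let
\[
w(x):=\min\Big(\frac{1.442}x,\frac{0.472}{x^2}\Big),\qquad\lambda:=\log\frac{1.442}{0.472}=1.1168\ldots
\]
We have $1.442\log2=0.9995\ldots$ and
\[
\int_0^1xw(x)\,dx=0.472(1+\lambda)=0.9991\ldots,\quad\int_0^1\sqrt{w(x)}\,dx=\sqrt{0.472}\,(2+\lambda)=2.1413\ldots
\]
So we can fix a small $\delta>0$ with
\begin{equation}\label{eq:delta}
\begin{gathered}
1.442\log\big((1+\delta)(2+\delta)\big)<1-\delta,\\
\int_0^1xw(x)\,dx<1-\delta,\qquad\int_\delta^{1-\delta}\sqrt{w(x)}\,dx>2.141.
\end{gathered}
\end{equation}
Put $x_p:=1-L_2/\log p$, so that $p/L=p^{x_p}$, and take
\[
\cP:=\{p:\delta\le x_p\le1-\delta\},\qquad f(p):=\frac{\sqrt{LL_2\,w(x_p)}}{2\sqrt p\log p}.
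\]
Thus $\cP$ consists of the primes in $[L^{1/(1-\delta)},L^{1/\delta}]$. For large $N$,
\begin{equation}\label{eq:fsize}
p^{-1/2}\le f(p)\le\half\sqrt{L/p}\le\half p^{-\delta/2}\qquad(p\in\cP).
\end{equation}
For the finitely many integers $i\ge0$ with $\delta(1+\delta)^i\le1$, let
\[
I_i:=[\delta(1+\delta)^i,\ \delta(1+\delta)^{i+1}(2+\delta)],\qquad g_i(p):=\mathbf 1_{I_i}(x_p)\log p.
\]
Let also $E(p):=x_p\log p=\log(p/L)$. These functions are extended to rationals as above, and we set
\begin{equation}\label{eq:M}
\cM:=\big\{h:\ r(h)\ne0,\ E(h)\le\tfrac{1-\delta}2L,\ g_i(h)\le\tfrac{1-\delta}2L\text{ for all }i\big\}.
\end{equation}
For bounded piecewise continuous $\phi$, Mertens' theorem gives
\[
\sum_{p\in\cP}\frac{L_2\,\phi(x_p)}{p\log p}\to\int_\delta^{1-\delta}\phi(x)\,dx,
\quad\text{so}\quad
\frac1L\sum_{p\in\cP}2f(p)^2\phi(x_p)\log p\to\frac12\int_\delta^{1-\delta}w(x)\phi(x)\,dx.
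\]
By \eqref{eq:delta}, Lemma \ref{lem:diag} therefore applies to \eqref{eq:M}, and for large $N$
\begin{equation}\label{eq:gain}
Z/Z_0\ge\exp\big(2.141\sqrt{L/L_2}\big).
\end{equation}

Let $\eta:=\delta^2/20$. Given $\alpha$, we call a positive rational $q$ \emph{aliased} if $\|\frac\alpha{2\pi}\log q\|\le N^{\eta-1}$.

\begin{prop}[Off-diagonal terms]\label{prop:off}
Fix $\alpha>0$, let $X\asymp N$, and let $\cM$ be as in \eqref{eq:M}. Then $\big(\sum_{h\in\cM}r(h)\big)^2\le N^{1/2+o(1)}$, and
\[
\sum_{\substack{n\le X,\ h,k\in\cM\\nh/k\ \mathrm{aliased},\ H(nh/k)>\sqrt N}}\frac{r(h)r(k)}{\sqrt n}=o(1).
\]
\end{prop}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}
Fix $\kappa$ with $c^2/2<\kappa<1$, and $c'$ with $c<c'<\sqrt{2\kappa}$. Let $T$ be a large power of $2$.

\smallskip\noindent\emph{Step 1: many wide peaks.}
We show that there are $1$-separated points $\tau_1,\dots,\tau_K\in[T^{1-\kappa},2T]$, with $K\ge T^{1-\kappa}$, such that
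\begin{equation}\label{eq:peaks}
|\zeta(\half+it)|\ge\cL(T)^{c'}\quad\text{whenever}\quad\min_{m\le K}|t-\tau_m|\le\frac1{10\log T}.
\end{equation}
Choose $c_1>c'$ and $\kappa_1<\kappa$ with $c_1<\sqrt{2\kappa_1}$, and $0<\varepsilon<\frac13\min(\kappa-\kappa_1,1-\kappa)$. Let $\psi:\RR\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
D(t):=\sum_n\psi\Big(\frac{\log n}{\varepsilon\log T}\Big)n^{-1/2-it},\qquad\text{so that}\quad|D(t)|\le2T^\varepsilon.
\]
Proposition \ref{prop:weights}, with $\alpha=1$ and $N=T$, gives weights $0\le W(\ell)\le T^{\kappa_1-1}$ of total mass at most $1$ with $\sum_\ell W(\ell)D(\ell)\ge\cL(T)^{c_1}$. Hence at least $T^{1-\kappa_1-\varepsilon}$ integers $|\ell|<T$ satisfy $|D(\ell)|\ge\half\cL(T)^{c_1}$. Since $|D|$ is even, at least a third of them lie in $[2T^{1-\kappa},T]$. From these we select a $4T^\varepsilon$-separated set of size $K\gg T^{1-\kappa_1-2\varepsilon}$. Then $K\ge T^{1-\kappa}$.

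Each selected $\ell$ exceeds $T^{2\varepsilon}$, so Fourier inversion gives
\[
D(\ell)=\int_\RR A_\ell\Big(\ell+\frac{2\pi u}{\varepsilon\log T}\Big)\widehat\psi(u)\,du.
\]
The range $|u|>T^\varepsilon$ contributes $o(1)$, because $|A_\ell|\le2\sqrt T$ and $\widehat\psi$ decays rapidly. So there is $t_0$ with $|t_0-\ell|\le T^\varepsilon$ and $|A_\ell(t_0)|\gg\cL(T)^{c_1}$. Let $\tau$ be the point given by Lemma \ref{lem:peak}. By Lemma \ref{lem:afe}, $\zeta(\half+it)=A_\ell(t)+O(1)$ on $[\ell/2,2\ell]$. The $K$ points $\tau$ therefore have the required properties.

\smallskip\noindent\emph{Step 2: hitting the peaks.}
Fix an integer $B\ge2$. Let $J:=\lceil(\log T)^2\rceil$ and $S(\xi):=\sum_{m\le K}e(\tau_m\xi)$. Call $\alpha\in[1/B,B]$ \emph{$T$-bad} if $|S(j/\alpha)|>K/J$ for some integer $1\le j\le J$.

Suppose that $\alpha\in[1/B,B]$ is not $T$-bad, and let $\beta\in[0,\alpha)$. Apply Lemma \ref{lem:exp}(a) to the points $\tau_m/\alpha$. The error term is $O(KJ^{-1}\log J)=o(K/\log T)$. So for $\gg K/\log T$ indices $m$ we have
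\[
\Big\|\frac{\tau_m-\beta}\alpha\Big\|\le\frac1{10B\log T}.
\]
Each of them gives an integer $1\le\ell\le3BT$ with $|\alpha\ell+\beta-\tau_m|\le1/(10\log T)$, and different indices give different integers. By \eqref{eq:peaks},
\begin{equation}\label{eq:hit}
\#\big\{1\le\ell\le3BT:\ |\zeta(\half+i(\alpha\ell+\beta))|\ge\cL(T)^{c'}\big\}\gg\frac{T^{1-\kappa}}{\log T}.
\end{equation}

\smallskip\noindent\emph{Step 3: covering the bad differences.}
Take a maximal $1/T$-separated subset of $\Xi:=\{\xi\in[0,BJ]:|S(\xi)|>K/J\}$, and let $Y$ be its size. Since $|S'|\le4\pi TK$, we have $|S|\ge K/(2J)$ within distance $1/(8\pi JT)$ of each of its points. These neighbourhoods are disjoint, so Lemma \ref{lem:exp}(b) gives
\[
\frac{YK^2}{J^3T}\ll\int_{-1}^{BJ+1}|S(\xi)|^2d\xi\ll JK,\qquad\text{whence}\quad Y\ll J^4T^\kappa.
\]
By maximality, $\Xi$ is covered by $Y$ intervals of length $2/T$. The map $\xi\mapsto j/\xi$ is $B^2$-Lipschitz on $[j/B,jB]$. Hence the $T$-bad $\alpha$ are covered by $O(J^5T^\kappa)$ intervals of length $O(1/T)$.

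For $s>\kappa$, the sum of $J^5T^{\kappa-s}$ over powers of two $T$ converges. So the $\alpha\in[1/B,B]$ that are $T$-bad for infinitely many $T$ form a set of Hausdorff dimension at most $\kappa$.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $\mathcal B_\kappa$ be the set of $\alpha>0$ such that, for infinitely many $N$, the left-hand side of \eqref{eq:count} is less than $N^{1-\kappa}/L^2$ for some $\beta\in[0,\alpha)$. Given a large $N$, choose $T$ with $N/(6B)<T\le N/(3B)$. Then $\cL(T)^{c'}\ge\cL(N)^c$. By \eqref{eq:hit}, every $\alpha\in\mathcal B_\kappa\cap[1/B,B]$ is $T$-bad infinitely often. As $B$ is arbitrary, $\dim\mathcal B_\kappa\le\kappa$.

For $c^2/2<\kappa'<\kappa$ we have $\mathcal B_\kappa\subset\mathcal B_{\kappa'}$, so in fact $\dim\mathcal B_\kappa\le c^2/2$. Let $\mathcal E_c$ be the union of the sets $\mathcal B_\kappa$ over rational $\kappa\in(c^2/2,1)$. It has dimension at most $c^2/2$, and \eqref{eq:count} holds outside it.

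If $c<\sqrt{2(1-\theta)}$, the count in \eqref{eq:count} exceeds $N^\theta$ for large $N$, so some counted $\ell$ is at least $N^\theta$. Part (a) follows on removing the null set $\bigcup_c\mathcal E_c$, where $c$ runs over the rationals in $(0,\sqrt2)$. Part (b) follows on removing $\bigcap_{m\ge2}\mathcal E_{1/m}$, which has dimension zero.\qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}
Choose $\kappa<1-\theta\le1/2$ and $c_1$ with $c<c_1<\sqrt{2\kappa}$. Put $x=(1+\alpha)N$. Proposition \ref{prop:weights}, with $\varepsilon=1$, gives
\[
\sum_{|\ell|<N}W(\ell)A_x(\alpha\ell)\ge\cL(N)^{c_1}.
\]
By Lemma \ref{lem:afe}, replacing $A_x(\alpha\ell)$ by $\zeta(\half+i\alpha\ell)$ changes this sum by
\begin{equation}\label{eq:pole}
\ll N^{\kappa-1}\sum_{|\ell|<N}\frac{\sqrt N}{1+|\ell|}\ll N^{\kappa-1/2}L=o(1).
\end{equation}
By the same lemma, the terms with $|\ell|<N^\theta$ then contribute $O(N^{\kappa-1+\theta}L)=o(1)$. The weights have total mass at most $1$, and $|\zeta(\half+it)|$ is even in $t$. Hence
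\[
\max_{N^\theta\le\ell\le N}|\zeta(\half+i\alpha\ell)|\ge\cL(N)^{c_1}-o(1),
\]
which proves the theorem.\qed

\begin{rem}\label{rem:pole}
The error \eqref{eq:pole} comes from the pole of $\zeta$. It forces $\kappa<1/2$, and so $c<1$, even if $\theta<1/2$. In Section \ref{sec:1} the short polynomial $D$ avoids this loss. But a large value of $D$ only gives a large value of $\zeta$ at a nearby point, which need not lie on the progression.
\end{rem}

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}
Let $\cM$ be as in \eqref{eq:M}, and put $R(t):=\sum_{h\in\cM}r(h)h^{it}$ and $t_\ell:=\alpha\ell+\beta$. Fix $P=P(\alpha)$ so large that
\begin{equation}\label{eq:P}
\sum_{j\in\ZZ\setminus\{0\}}\max\big(P,\half e^{2\pi|j|/\alpha}\big)^{-\delta/3}\le\frac12.
\end{equation}
Let $Q:=\prod_{p\le P}p$ and $X:=3(1+\alpha)QN$. Apply Lemma \ref{lem:afe} with $x=X/d$ for each $d\mid Q$. For $N\le\ell\le2N$, M\"obius inversion gives
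\begin{equation}\label{eq:sifted}
\zeta(\half+it_\ell)\prod_{p\le P}\big(1-p^{-1/2-it_\ell}\big)=A^*(t_\ell)+O(N^{-1/2}),\qquad A^*(t):=\sum_{\substack{n\le X\\(n,Q)=1}}n^{-1/2-it}.
\end{equation}
Fix a smooth $\Phi\ge0$ supported in $[1,2]$ with $\widehat\Phi(0)=1$. We compare
\begin{align*}
S_1&:=\frac1N\sum_\ell|R(t_\ell)|^2\Phi\Big(\frac\ell N\Big)=\sum_{h,k\in\cM}r(h)r(k)\Theta(h/k),\\
S_2&:=\frac1N\sum_\ell A^*(t_\ell)|R(t_\ell)|^2\Phi\Big(\frac\ell N\Big)=\sum_{\substack{n\le X\\(n,Q)=1}}\sum_{h,k\in\cM}\frac{r(h)r(k)}{\sqrt n}\Theta(nh/k).
\end{align*}
Here, by Poisson summation,
\[
\Theta(q):=\frac1N\sum_\ell q^{-it_\ell}\Phi\Big(\frac\ell N\Big)=q^{-i\beta}\sum_{j\in\ZZ}\widehat\Phi\Big(N\Big(\frac\alpha{2\pi}\log q-j\Big)\Big).
\]
We have $|\Theta(q)|\le\Theta(1)=1+o(1)$, and $\Theta(q)\ll N^{-2}$ unless $q$ is aliased. By Proposition \ref{prop:off}, the non-aliased $q$ and the aliased $q$ with $H(q)>\sqrt N$ contribute $o(1)$ to both sums.

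It remains to treat aliased $q$ with $H(q)\le\sqrt N$. To each we attach the integer $j$ nearest to $\frac\alpha{2\pi}\log q$. By Lemma \ref{lem:space}, each $j$ belongs to at most one such $q$, and $j=0$ belongs to $q=1$. Also $H(q)\ge e^{|\log q|}\ge\half e^{2\pi|j|/\alpha}$. In particular there are $O(L)$ such $q$. Each contributes $O(Z_0)$ to $S_1$ by the Cauchy--Schwarz inequality, so
\begin{equation}\label{eq:S1}
S_1\ll LZ_0.
\end{equation}

For $S_2$ we use the bound
\begin{equation}\label{eq:local}
\sum_{\substack{n\ge1,\ h,\,k\\nh/k=q}}\frac{r(h)r(k)}{\sqrt n}\le Z\,H(q)^{-\delta/3},
\end{equation}
in which $h$ and $k$ are unrestricted. To prove it, note that the sum is a product of local factors. Let $m=\ord_pq$. For $p\notin\cP$ the factor is $p^{-m/2}$ if $m\ge0$, and $0$ otherwise. For $p\in\cP$ it is
\[
\sum_{-2\le a\le\min(2,m)}c_a\,p^{-(m-a)/2},\qquad c_0=1+2f(p)^2,\quad c_{\pm1}=2f(p),\quad c_{\pm2}=f(p)^2.
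\]
For $m=0$ this equals $Z_p$. For $m\ne0$, \eqref{eq:fsize} shows that each term is at most $2f(p)^{|a|+m-a}\le2f(p)^{|m|}$. The factor is then at most $10f(p)^{|m|}\le p^{-\delta|m|/3}$. As $Z_p\ge1$, this proves \eqref{eq:local}.

For large $N$ all primes of $\cP$ exceed $P$. So every $q\ne1$ occurring in $S_2$ has $H(q)>P$. By \eqref{eq:P} and \eqref{eq:local}, the remaining terms with $q\ne1$ contribute at most $\Theta(1)Z/2$ in absolute value. When $q=1$ the condition $(n,Q)=1$ is automatic, and Lemma \ref{lem:diag} shows that these terms contribute $(1+o(1))Z$. Therefore $|S_2|\ge Z/3$.

Combining this with \eqref{eq:sifted}, \eqref{eq:S1} and \eqref{eq:gain}, we obtain
\[
1+\max_{N\le\ell\le2N}|\zeta(\half+it_\ell)|\gg\frac{|S_2|}{S_1}\gg\frac Z{LZ_0}\ge\frac1L\exp\big(2.141\sqrt{L/L_2}\big),
\]
uniformly in $\beta$. This proves the theorem.\qed

\begin{rem}\label{rem:limit}
Our proof of Proposition \ref{prop:off} needs $\int_y^{2y}w(x)\,dx\le1$ for $0<y\le1/2$. By the Cauchy--Schwarz inequality on dyadic intervals, this implies $\int_0^1\sqrt{w(x)}\,dx\le1+\sqrt2$. So no other choice of $w$ in this argument produces the factor $\sqrt{\log\log\log N}$.
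\end{rem}

\section{Proof of Proposition \ref{prop:off}}\label{sec:off}
Call a positive rational $v$ \emph{admissible} if it is composed of primes of $\cP$ and
\begin{equation}\label{eq:adm}
E(v)\le(1-\delta)L,\qquad g_i(v)\le(1-\delta)L\quad\text{for all }i.
\end{equation}
Every quotient $h/k$ with $h,k\in\cM$ is admissible. Decreasing any $|\ord_pv|$ preserves admissibility. By \eqref{eq:fsize},
\begin{equation}\label{eq:corr}
\sum_{h/k=v}r(h)r(k)\le Z_0\prod_{p\in\cP}(2f(p))^{|\ord_pv|}\le Z_0e^{-E(v)/2},
\end{equation}
and $Z_0\le\exp(2\sum_pf(p)^2)=\exp(O(L/L_2))=N^{o(1)}$.

Since $E(p)\ge\delta L_2$, the height of an admissible $v$ has at most $L/(\delta L_2)$ prime factors, counted with multiplicity. Also $\sum_{p\in\cP}1/p\ll1$. Rankin's trick, with weight $1/L_2$ for each prime factor, gives
\begin{equation}\label{eq:rankin}
\sum_{v\text{ admissible}}e^{-E(v)}\le L_2^{L/(\delta L_2)}\prod_{p\in\cP}\Big(1+2\sum_{m\ge1}\Big(\frac L{pL_2}\Big)^m\Big)=N^{o(1)}.
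\end{equation}
For admissible $v$ we have $e^{-E(v)/2}\le\sqrt N\,e^{-E(v)}$. So \eqref{eq:corr} and \eqref{eq:rankin} prove the first claim of the proposition.

\smallskip\noindent\emph{Removing common factors.}
In the second claim, put $v=h/k$ and apply \eqref{eq:corr}. Let $d$ be the greatest common divisor of $n$ and the denominator of $v$, and replace $(n,v)$ by $(n/d,dv)$. This preserves the product $nv$ and admissibility, and $E(v)=E(dv)+E(d)$. The sum over $d$ costs a factor of at most
\[
\sum_{d:\ p\mid d\Rightarrow p\in\cP}d^{-1/2}e^{-E(d)/2}=\prod_{p\in\cP}\big(1-\sqrt L/p\big)^{-1}=N^{o(1)}.
\]
So it suffices to save a fixed power of $N$ in
\[
\Sigma:=\sum_{(n,v)}n^{-1/2}e^{-E(v)/2}.
\]
Here $n\le X$, $v$ is admissible, $n$ is coprime to the denominator of $v$, $nv$ is aliased, and $nH(v)>\sqrt N$.

\smallskip\noindent\emph{Splitting off the large primes.}
Fix such a pair. Write $v=p_1^{\pm1}\cdots p_m^{\pm1}$ without cancellation, where $p_1\ge\dots\ge p_m$. Let $v_1$ be the longest initial part of this product with $nH(v_1)\le X$; it may be empty. Let $v_2:=v/v_1$. We claim that, for large $N$,
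\begin{equation}\label{eq:margin}
\log n+E(v_1)-E(v_2)\ge\delta^2L/7.
\end{equation}

Put $s_j:=L^{-1}\log(p_1\cdots p_j)$ and $s_0:=0$. Define a non-increasing function on $[0,\infty)$ by $\xi(s):=x_{p_j}$ for $s_{j-1}\le s<s_j$, and $\xi(s):=0$ for $s\ge s_m$. The function $G(s):=\int_0^s\xi(u)\,du$ is concave and $1$-Lipschitz, and its limit at infinity is $G_\infty=E(v)/L\le1-\delta$.

Let $\nu:=\min(1,\log n/L)$. Either $v_1=v$, or $\log H(v_1)=\log(X/n)+O(L_2)$. In both cases $E(v_1)=L\,G(1-\nu)+O(L_2)$. Hence the left-hand side of \eqref{eq:margin} is at least $L\,\Delta(\nu)-O(L_2)$, where
\[
\Delta(y):=y+2G(1-y)-G_\infty\qquad(0\le y\le1).
\]
This function is concave, and $\Delta(1)=1-G_\infty\ge\delta$.

To bound $\Delta(0)$, we observe that
\[
\xi(s+1)\le\xi(s)/(2+\delta)\qquad(s\ge0).
\]
Suppose this fails at some $s$. Then $z:=\xi(s+1)$ is positive, so $\delta\le z\le1$. On $[s,s+1]$ the values of $\xi$ lie in $[z,(2+\delta)z]$, which is contained in some $I_i$. This gives $g_i(v)\ge L$, contrary to \eqref{eq:adm}.

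Integrating over $s\ge0$, we get $G_\infty-G(1)\le G_\infty/(2+\delta)$, and so $\Delta(0)\ge\delta G_\infty/3$. By concavity,
\[
\Delta(\nu)\ge\nu\delta+(1-\nu)\frac{\delta G_\infty}3\ge\frac\delta3(\nu+G_\infty).
\]
Finally, $G_\infty\ge\delta s_m$, and $\nu+s_m\ge1/2$ because $nH(v)>\sqrt N$. Thus $\Delta(\nu)\ge\delta^2/6$, which proves \eqref{eq:margin}.

\smallskip\noindent\emph{Counting.}
By \eqref{eq:margin}, each term of $\Sigma$ satisfies
\[
n^{-1/2}e^{-E(v)/2}=e^{-E(v_2)}\exp\Big(-\frac{\log n+E(v_1)-E(v_2)}2\Big)\le N^{-\delta^2/14}e^{-E(v_2)}.
\]
Now fix the admissible number $v_2$, and consider $q_1:=nv_1$. By coprimality, $H(q_1)=nH(v_1)\le X$. Since $q_1v_2$ is aliased and $|\log q_1|\le\log X$, the number $\log q_1$ lies in one of $O(L)$ intervals of length $O(N^{\eta-1})$ determined by $v_2$. By Lemma \ref{lem:space} there are $O(LN^\eta)$ possible $q_1$.

Given $q_1$, the integer $n$ divides its numerator, so there are $N^{o(1)}$ choices of $(n,v_1)$. Using \eqref{eq:rankin} and $\eta=\delta^2/20$, we conclude that
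\[
\Sigma\le N^{\eta-\delta^2/14+o(1)}\sum_{v_2\text{ admissible}}e^{-E(v_2)}\le N^{-\delta^2/50}
\]
for large $N$. This completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{Ai} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function along vertical lines}, Math. Ann. 365 (2016), 473--496.
\bibitem{Bo} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{BS1} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. 166 (2017), 1685--1701.
\bibitem{BS2} A. Bondarenko and K. Seip, \emph{Extreme values of the Riemann zeta function and its argument}, Math. Ann. 372 (2018), 999--1015.
\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. London Math. Soc. 119 (2019), 104--134.
\bibitem{DZ} Z. Dong and S. Zhao, \emph{Large values of Dirichlet $L$-functions and their derivatives}, arXiv:2612.07569.
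\bibitem{ET} P. Erd\H os and S. J. Taylor, \emph{On the set of points of convergence of a lacunary trigonometric series and the equidistribution properties of related sequences}, Proc. London Math. Soc. (3) 7 (1957), 598--615.
\bibitem{Hi} T. Hilberdink, \emph{An arithmetical mapping and applications to $\Omega$-results for the Riemann zeta function}, Acta Arith. 139 (2009), 341--367.
\bibitem{Iv} A. Ivi\'c, \emph{The Riemann Zeta-Function}, Wiley, 1985.
\bibitem{LR} X. Li and M. Radziwi\l\l, \emph{The Riemann zeta function on vertical arithmetic progressions}, Int. Math. Res. Not. (2015), no. 2, 325--354.
\bibitem{MS} P. Minelli and A. Sourmelidis, \emph{Discrete $\Omega$-results for the Riemann zeta function}, arXiv:2312.08011.
\bibitem{Mo} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS 84, Amer. Math. Soc., 1994.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.
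\bibitem{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.
\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
\bibitem{Vo} S. M. Voronin, \emph{Lower bounds in Riemann zeta-function theory}, Izv. Akad. Nauk SSSR Ser. Mat. 52 (1988), 882--892.
\bibitem{YZ} Q. Yang and S. Zhao, \emph{Large values of derivatives of the Riemann zeta function on vertical homogeneous progressions}, arXiv:2510.18576.
\bibitem{Zh} S. Zhao, \emph{$\Omega$-results for the logarithmic derivative of $\zeta(s)$ on vertical homogeneous progressions}, arXiv:2609.18939.
\end{thebibliography}

\end{document}
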